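\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=0pt}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{inftheorem}[lemma]{Informal Theorem}

\newcommand{\B}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\frac12}
\newcommand{\from}{\leftarrow}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\BSC}{\operatorname{BSC}}
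\newcommand{\RNSY}{\operatorname{RNSY}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\shared}{\mathrm{shared}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\newowf}{\mathrm{newOWF}}

\title{Optimal query complexity bounds\\ for local list-decoding and hard-core predicates\\ (even for tiny advantage and exponential lists)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{local list-decoder} for a code $\Enc:\B^k\to\B^n$ has oracle access to a word that agrees with $\Enc(m)$ on a $\half+\eps$ fraction of the positions. Given the right one of $L$ advice values, it recovers any requested bit of $m$ with $q$ queries and error probability $\delta$. Ron-Zewi, Shaltiel and Varma proved that $q=\Omega(\log(1/\delta)/\eps^2)$ when $L\le 2^{k^{0.9}}$ and $\eps,\delta>k^{-\nu}$ for a small constant $\nu$, and asked whether this extends to smaller $\eps$. There the best bound was $\Omega(\frac{1}{\eps\log k})$, due to Shaltiel and Viola.

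We answer this question and determine the leading constant. The following bounds hold for adaptive decoders, every $n$, and every $\eps\le\frac14$.
\begin{itemize}
\item The error $\delta$ is at least that of a majority vote among $q$ independent bits of advantage $\eps$, minus $O((\log(2L)/k)^{1/4})$. For fixed $\eps$, all but countably many fixed $\delta$, and $\omega(k)\le L\le2^{o(k)}$, this gives the optimal number of queries \emph{exactly} for large $k$.
\item Let $\theta=\max\{\delta,\log(2L)/k\}$. If $L\le2^{0.9k}$ and $\delta\le\frac13$, then $q=\Omega(\log(1/\theta)/\eps^2)$. As $\theta\to0$, we get $q\ge(2-o(1))\ln\frac1\theta\big/\ln\frac1{1-4\eps^2}$. The Hadamard code attains both bounds once $L\ge(k/\eps)^8$.
\end{itemize}
We also prove $q=\Omega(\log(1/\theta)/\eps)$ for decoding from a $1-\eps$ fraction of erasures, which answers a second question of the same authors. Finally, we show that a nonuniform black-box proof of a hard-core predicate theorem for functions on $\ell$ bits needs $\Omega(\ell/\eps^2)$ queries, whatever the construction. This is tight. The previous bound was $\eps^{-\beta}-O(t+\ell)$ for a small constant $\beta$ and $t$ bits of advice.
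\end{abstract}

\section{Introduction}

This paper determines how many queries are needed by local list-decoders, and by black-box reductions for hard-core predicates.

\subsection{Locally list-decodable codes}

When almost half of the bits of a codeword are corrupted, the message can only be narrowed down to a list. A local list-decoder gives access to each message on this list, one bit at a time, while reading little of the received word. We work in the model of Ron-Zewi, Shaltiel and Varma \cite{RSV}, which allows adaptive queries, any number of coins, and unbounded computation.

\begin{definition}[Local list-decoder \cite{RSV}]\label{dfn:LLD}
A procedure $P(i,r)$ \textsf{locally computes} $m\in\B^k$ with error $\delta$ if $\Pr_r[P(i,r)\ne m_i]\le\delta$ for all $i\in[k]$.

A \textsf{$(\half-\eps,L,q,\delta)$-local list-decoder (LLD)} for $\Enc:\B^k\to\B^n$ is a procedure $\Dec^w(i,j,r^{\shared},r)$ with at most $q$ queries to $w\in\B^n$ and the following guarantee. Whenever $w$ and $\Enc(m)$ differ in at most $(\half-\eps)n$ positions, for at least a $2/3$ fraction of the strings $r^{\shared}$ there is a $j\in[L]$ for which $\Dec^w(\cdot,j,r^{\shared},\cdot)$ locally computes $m$ with error $\delta$.
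\end{definition}

\subsubsection{The query complexity of local list-decoders}

Imagine that each query returned an independent copy of $m_i$ that is correct with probability $\half+\eps$. The best strategy would be a majority vote, with ties broken at random. We denote its error probability by
\[ \Maj_\eps(q)=\Pr[Z>q/2]+\tfrac12\Pr[Z=q/2],\qquad Z\sim\mathrm{Binomial}(q,\tfrac12-\eps). \]
It decays roughly like $e^{-q\Delta_\eps}$, where
\[ \Delta_\eps=\half\ln\frac1{1-4\eps^2},\qquad\text{and } 2\eps^2\le\Delta_\eps\le3\eps^2\text{ for }\eps\le\tfrac14 . \]

\paragraph{A lower bound on the error.}
Our main result is that no code does noticeably better than this vote, unless the advice is a noticeable fraction of the length of the message. It makes no assumption on $k,n,L,q$ or $\delta$.

\begin{theorem}[Majority is optimal]\label{thm:main}
Let $0<\eps\le\frac14$, and suppose that $\Enc:\B^k\to\B^n$ has a $(\half-\eps,L,q,\delta)$-LLD. Let $u=q\Delta_\eps$ and $\lambda=\ln(18L)/k$. Then
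\[ \delta\ \ge\ \Maj_\eps(q)-3\big((1+u)e^{-3u}\lambda\big)^{1/4}\ \ge\ \Maj_\eps(q)-3\lambda^{1/4}. \]
\end{theorem}

\paragraph{Lower bounds on the number of queries.}
The number of queries turns out to be governed by
\[ \theta=\max\Big\{\delta,\ \frac{\log(2L)}{k}\Big\}. \]
Throughout, $\log$ is in base $2$, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are universal unless we say otherwise.

\begin{theorem}[Tight lower bounds for every $\eps$]\label{thm:queries}
Let $k\ge50$, $L\le2^{0.9k}$, $0<\eps\le\frac14$ and $0\le\delta\le\frac13$. Every $(\half-\eps,L,q,\delta)$-LLD for a code $\Enc:\B^k\to\B^n$ satisfies both
\[ q=\Omega\Big(\frac{\log(1/\theta)}{\eps^2}\Big)\qquad\text{and}\qquad q\ge\frac{\ln(1/\theta)-O(\log\log(4/\theta))}{\Delta_\eps}. \]
\end{theorem}

If $L\le2^{k^{0.9}}$ and $\delta\ge1/k$, then $\log(1/\theta)=\Omega(\log(1/\delta))$. We thus obtain $q=\Omega(\log(1/\delta)/\eps^2)$ for all $\eps$, which solves the first open problem of \cite{RSV}. The quadratic dependence on $1/\eps$ persists up to lists that contain a constant fraction of all messages.

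\begin{theorem}[Lower bounds for nearly trivial lists]\label{thm:huge}
Let $0<\gamma<1$, $18L\le2^{(1-\gamma)k}$ and $0<\eps\le\frac14$. Every $(\half-\eps,L,q,\frac13)$-LLD for a code $\Enc:\B^k\to\B^n$ has $q=\Omega\big(\frac{\gamma^2}{\eps^2\log(2/\gamma)}\big)$.
\end{theorem}

\paragraph{Matching upper bounds.}
Simple variants of the Goldreich--Levin decoder \cite{GL89} show that Theorems \ref{thm:main} and \ref{thm:queries} are sharp. In particular, $\theta$ cannot be replaced by $\delta$ in Theorem \ref{thm:queries}.

\begin{theorem}[Upper bounds]\label{thm:upper}
Let $0<\eps\le\frac14$. The Hadamard code on $k$ bits has the following decoders.
\begin{enumerate}
\item For all $q$ and $0<\xi<\eps$, a $(\half-\eps,L,q,\Maj_{\eps-\xi}(q))$-LLD with $L\le10k/\xi^2$.
\item For all $k,L,\delta$ as in Theorem \ref{thm:queries} with $L\ge(k/\eps)^8$, a $(\half-\eps,L,q,\delta)$-LLD with
\[ q\le\frac{\ln(1/\theta)+O(\log\log(4/\theta))}{\Delta_\eps}. \]
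\end{enumerate}
\end{theorem}

\begin{corollary}[The exact number of queries]
Fix $0<\eps\le\frac14$, and fix $0<\delta<\half$ that is not one of the numbers $\Maj_\eps(q)$. Let $L=L(k)$ satisfy $L/k\to\infty$ and $\log L=o(k)$. For all large $k$, the least number of queries of a $(\half-\eps,L,q,\delta)$-LLD, over all codes with message length $k$, equals $q^*=\min\{q:\Maj_\eps(q)<\delta\}$.
\end{corollary}

\begin{proof}
As $\lambda\to0$, Theorem \ref{thm:main} eventually rules out each $q<q^*$. The first item of Theorem \ref{thm:upper}, with $\xi=\sqrt{10k/L}\to0$, eventually achieves $q^*$.
\end{proof}

For example, with a quarter of the bits corrupted and $\delta=1/8$, the answer is five queries.

\paragraph{Comparison to previous work.}
Grinberg, Shaltiel and Viola \cite{GSV18} obtained $q=\Omega(\log(1/\delta)/\eps^2)$ under restrictions that include upper bounds on $n$ and on the number of coins. These two restrictions were removed in \cite{RSV}, for $L\le2^{k^{0.9}}$ and $\eps,\delta>k^{-\nu}$. For smaller $\eps$, the bound of \cite{RSV} is $\Omega(\frac{1}{\sqrt\eps\log k})-\log L$. Shaltiel and Viola \cite{SV22} raised it to $\Omega(\frac1{\eps\log k})$ for $L\le2^{k/20}$, and we know of no stronger bound in this range. Theorem \ref{thm:queries} closes the remaining quadratic gap. To our knowledge, the leading constant is new even for constant $\eps$.

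\paragraph{Erasures and large alphabets.}
Let $\Enc:\Sigma^k\to\Sigma^n$, where $|\Sigma|\ge2$. An \emph{$(\eps,L,q,\delta)$-erasure LLD} is defined as in Definition \ref{dfn:LLD}, except that $w$ is obtained from $\Enc(m)$ by replacing at most $(1-\eps)n$ symbols with $\bot$. It is noted in \cite{RSV} that the argument for large $\eps$ extends to erasures. Their second open problem is to treat small $\eps$, which the next theorem does.

\begin{theorem}[Lower bounds for erasures]\label{thm:erasures}
Let $\frac1n\le\eps\le\half$, and suppose that $\Enc:\Sigma^k\to\Sigma^n$ has an $(\eps,L,q,\delta)$-erasure LLD. Let $v=q\ln\frac1{1-\eps}$ and $\lambda=\ln(30L)/k$. Then
\[ \delta\ge\tfrac18(1-\eps)^q-16(1+v)\lambda . \]
Consequently, there is a universal $\beta>0$ such that $q=\Omega(\log(1/\theta)/\eps)$ whenever $2L\le2^{\beta k}$ and $\delta\le\frac13$.
\end{theorem}

A decoder for errors can handle erasures by reading $\bot$ as some fixed symbol. So the same bounds hold for decoding from a $1-\eps$ fraction of errors, over every alphabet.

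\subsection{Hard-core predicates}

A hard-core predicate theorem starts from a function on $\ell$ bits that small circuits cannot compute, or cannot invert, on a $\rho$ fraction of the inputs. It produces a bit that small circuits cannot predict with probability $\half+\eps$. A black-box proof turns a predictor into an algorithm for the original function, using $q$ calls to the predictor and $t$ bits of advice. It therefore loses a factor of at least $q$ in circuit size.

For $t\le2^{\ell/5}$ and $\rho\ge2^{-\ell/5}$, it is shown in \cite{RSV} that $q\ge\eps^{-\beta}-O(t+\ell)$ for some small constant $\beta>0$ (for inversion, assuming also $\rho\le\beta\eps^2$). We obtain the optimal bound, with no subtracted term.

\begin{inftheorem}[The loss in the Goldreich--Levin theorem is necessary]\label{ithm}
Fix a constant $\gamma>0$. A nonuniform black-box proof for hard-core predicates makes $q=\Omega_\gamma(\ell/\eps^2)$ queries to the predictor in each of the following cases.
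\begin{itemize}
\item The function is hard to compute, and $(t+1)/\rho\le2^{(1-\gamma)\ell}$.
\item The function is hard to invert, the reduction may also evaluate it $q_f$ times, and $(t+1)(q_f+1)/\rho\le2^{(1-\gamma)\ell}$.
\end{itemize}
\end{inftheorem}

The formal statements are Theorems \ref{thm:compute} and \ref{thm:invert}, and Remark \ref{rem:tight} gives the matching upper bound.

\subsection{More related work}

\paragraph{Hardness amplification.}
A black-box hardness amplification proof for functions on $\ell$ bits, with $t$ bits of advice, is a decoder with $k=2^\ell$ and $L=2^t$ whose error is averaged over $i$. Its query complexity is studied in \cite{Vio06,SV08,GSV18,Sha20,SV22}. When one starts from worst-case hardness ($\delta=0$) and $t\le\nu2^\ell$, Shaltiel and Viola \cite{SV22} prove $q=\Omega(1/\eps)$, and also $q=\Omega(\ell-\log(2t))$ for constant $\eps$. Thus the quantity $\log(k/\log L)$ already appears in their work. In this setting Theorem \ref{thm:queries} gives $q=\Omega((\ell-\log(t+1))/\eps^2)$. The proofs of Theorem \ref{thm:main} and of the second bound in Theorem \ref{thm:queries} use only the error averaged over $i$, so they also apply when one starts from mild average-case hardness.

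\paragraph{Bounds for restricted constructions.}
Adcock and Cleve \cite{AC02} proved a classical black-box bound of $\Omega(\ell/\eps^2)$ for the inner product predicate. Theorem \ref{ithm} covers every construction and allows exponentially long advice. Dikstein, Hopkins, Impagliazzo and Pitassi \cite{DHIP26} prove query lower bounds for approximate list-decoding of locally encodable codes. Their bounds depend on the rate and are incomparable to ours.

\subsection*{Open problems}
\begin{enumerate}
\item The upper bounds use a code of length $2^k$. How short can a code be if its query complexity is within a constant factor of optimal?
\item We have not determined the optimal dependence on $\gamma$ in Theorem \ref{thm:huge}, or the leading constant for lists of size close to $1/\eps^2$.
\end{enumerate}

\subsection*{Organization of the paper}
Section \ref{sec:tech} explains the ideas and where they come from, and Section \ref{sec:prelim} collects standard tools. Section \ref{sec:codes} contains the proofs for codes, and Section \ref{sec:hc} those for hard-core predicates.

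\section{Techniques}\label{sec:tech}

This section is informal, and the proofs do not depend on it.

\subsection{Random noisy codewords}

We begin as in \cite{Vio06,SV08,GSV18,RSV}. We encode a uniform message $m$ and flip each bit of the codeword with probability $\half-\eps$, obtaining $w$. Fixing $j$ and $r^{\shared}$ gives a single procedure $D$ that decodes $m$ on an event $A$ of probability $e^{-a}$, where $a=\ln L+O(1)$. We compare this experiment with one in which $w$ is uniform and independent of $m$.

\subsection{Warmup: decoding the entire message}

Suppose that $\delta=0$, and run $D$ on all $k$ indices. This takes $kq$ queries. It recovers $m$ with probability $\Omega(1/L)$ from a noisy codeword, and with probability $2^{-k}$ from a uniform word. Each query carries $O(\eps^2)$ bits of information, so for $L\le2^{0.9k}$ we should have $kq\eps^2=\Omega(k)$. H\"older's inequality makes this rigorous, as in Arimoto's strong converse for channel coding \cite{Ari73,PV10}. This is the proof of Theorem \ref{thm:huge}.

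For hard-core predicates we run the reduction on only about $t$ random inputs, so that guessing the advice costs a constant factor per input. Removing advice by solving many instances is a known method \cite{IK10,CGLQ20}.

\subsection{Resampling the noise}

The warmup does not see the dependence on $\delta$. For that we condition on $A$, as in \cite{GSV18,RSV}, and must deal with noise that is no longer independent. The lemma of \cite{GSV18,Sha20} used in \cite{RSV} restores independence by fixing about $qa/\delta$ positions that depend on $m$. When $q\ge k$, these positions may reveal the whole message.

We let the decoder choose the positions. We run $D$ on $b$ random indices, one after another, and record what it reads. Two things now happen.
\begin{itemize}
\item Conditioning on $A$ costs $a$ in relative entropy. By the chain rule, some round costs at most $a/b$ given the earlier ones. In that round we may resample the noise at all unread positions, and the error hardly changes.
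\item The earlier rounds read up to $bq$ positions, which may be far more than $k$. But these positions were chosen without knowing $m$ and were read through the noise. They reveal only $O(a+bq\eps^2)$ bits about $m$.
\end{itemize}
We can therefore take $b$ close to $k/(q\eps^2)$, so the argument depends on $q$ only through $q\eps^2$. In the selected round, $D$ has to learn an almost uniform bit from $q$ fresh noisy answers. The Neyman--Pearson lemma says that majority is the best way to do so.

Selecting a round by the chain rule is familiar from parallel repetition \cite{Raz98}. The resulting statement, Lemma \ref{lem:resample}, is a relative of presampling for random oracles \cite{Unr07,GLLZ21}.

\section{Preliminaries}\label{sec:prelim}

All probability spaces are finite. The four lemmas in this section are standard, and we prove them in Appendix \ref{app}.

\subsection{Relative entropy}

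Let $\KL(Y\|X)=\sum_x Y(x)\ln\frac{Y(x)}{X(x)}$, and let $\kl(p\|p')$ be this quantity for bits with means $p$ and $p'$. We use the chain rule, the data processing inequality, and the following facts, in which $f$ is any real function:
\begin{gather}
\Exp_Y[f]\le\KL(Y\|X)+\ln\Exp_X[e^f],\label{eq:DV}\\
\kl(p\|p')\ge2(p-p')^2,\qquad \kl(p\|p')\ge(\sqrt p-\sqrt{p'})^2.\label{eq:pinsker}
\end{gather}

\begin{lemma}\label{lem:guess}
Let $Y,N$ be distributions on pairs $(m,\pi)$ with $m\in\Sigma^k$. Suppose that under $N$, $m$ is uniform and independent of $\pi$. For a randomized procedure $G$, let $p=\Pr_{(m,\pi)\from Y,\,i\from[k]}[G(\pi,i)=m_i]$. Then $\kl(p\,\|\,1/|\Sigma|)\le\KL(Y\|N)/k$.
\end{lemma}

\subsection{Biased noise and uniform noise}

Let $\BSC^n_p$ be the distribution of $n$ independent bits with mean $p$. If a randomized procedure $T$ makes at most $q$ adaptive queries, then there is a function $\phi:\B^q\to[0,1]$ such that
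\begin{equation}\label{eq:phi}
\Pr_{z\from\BSC^n_p}[T^z=1]=\Exp_{y\from\BSC^q_p}[\phi(y)]\qquad\text{for every }p.
\end{equation}
Indeed, let $\phi(y)$ be the acceptance probability when the $l$-th distinct query is answered by $y_l$.

Let $0<\eps\le\frac14$ and $R=\ln\frac{1+2\eps}{1-2\eps}$. By convexity, $R\le4\eps\ln3\le5\eps$. For $y\in\B^q$ of Hamming weight $|y|$,
\begin{equation}\label{eq:ratio}
\BSC^q_{1/2-\eps}(y)=2^{-q}\cdot e^{-q\Delta_\eps}\cdot e^{-R(|y|-q/2)}.
\end{equation}

\begin{lemma}\label{lem:maj}
For $0<\eps\le\frac14$ and $u=q\Delta_\eps$, we have $\frac{e^{-u}}{200\sqrt{1+u}}\le\Maj_\eps(q)\le\frac{e^{-u}}2$.
\end{lemma}

\begin{lemma}\label{lem:holder}
Let $0<\eps\le\frac14$. Suppose that a randomized procedure with at most $Q$ queries accepts $\BSC^n_{1/2-\eps}$ with probability at least $e^{-x}$, and accepts $\BSC^n_{1/2}$ with probability at most $e^{-y}$, where $x,y\ge0$. Then $\sqrt y\le\sqrt x+2\eps\sqrt Q$.
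\end{lemma}

The last lemma lets us use noise of rate exactly $\half-\eps$, with no assumption on $n$.

\begin{lemma}\label{lem:mean}
\begin{enumerate}
\item For $0<\eps\le\frac14$ and every probability vector $(p_1,\dots,p_n)$, a string $z\from\BSC^n_{1/2-\eps}$ satisfies $\sum_l p_lz_l\le\half-\eps$ with probability at least $\frac1{12}$.
\item For $\frac1n\le\eps\le\half$, a string $z\from\BSC^n_\eps$ satisfies $|z|\ge\eps n$ with probability at least $\frac1{20}$.
\end{enumerate}
\end{lemma}

\section{Query complexity bounds for local list-decoding}\label{sec:codes}

Section \ref{sec:fix} removes the list index from the decoder. Section \ref{sec:main} proves the main theorem, and the remaining subsections prove the other theorems on codes.

\subsection{Decoders for random noisy codewords}\label{sec:fix}

To treat errors and erasures together, we allow general independent noise.

\begin{definition}
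A \textsf{memoryless experiment} is a distribution $X$ on pairs $(m,w)\in\Sigma^k\times\Gamma^n$ in which $m$ is uniform, and $w_1,\dots,w_n$ are independent given $m$. We write $X(\cdot\mid m)$ for the distribution of $w$ given $m$. An oracle procedure $D^w(i,r)$ is \textsf{$(a,\delta)$-good} for $X$ if the set
\[ A=\Big\{(m,w):\Pr_{i\from[k],\,r}[D^w(i,r)\ne m_i]\le\delta\Big\} \]
has probability at least $e^{-a}$ under $X$.
\end{definition}

For a binary code, let $\RNSY_p$ be the memoryless experiment in which $w=\Enc(m)\oplus z$ and $z\from\BSC^n_p$. Under $\RNSY_{1/2}$, the word $w$ is uniform and independent of $m$.

\begin{proposition}\label{prop:fix}
Let $0<\eps\le\frac14$, and suppose that $\Enc$ has a $(\half-\eps,L,q,\delta)$-LLD. Then there is a $q$-query procedure $D$ such that, with probability at least $\frac1{18L}$ over $(m,w)\from\RNSY_{1/2-\eps}$, $D^w$ locally computes $m$ with error $\delta$. In particular, $D$ is $(\ln(18L),\delta)$-good for $\RNSY_{1/2-\eps}$.
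\end{proposition}

\begin{proof}
By Lemma \ref{lem:mean}, $w$ is within relative distance $\half-\eps$ of $\Enc(m)$ with probability at least $\frac1{12}$. So for uniform $j$ and $r^{\shared}$, the procedure $\Dec^w(\cdot,j,r^{\shared},\cdot)$ locally computes $m$ with probability at least $\frac1{12}\cdot\frac23\cdot\frac1L$. Fix the best $j$ and $r^{\shared}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

We need notation for repeated runs of a procedure $D$ on the same word.

\begin{definition}[Transcripts]
In a \textsf{round}, we choose fresh uniform $i$ and $r$ and run $D^w(i,r)$. The \textsf{transcript} $\pi$ of $s$ rounds lists their indices, coins, queries and answers. Let $B(\pi)\subseteq[n]$ be the set of positions queried, and let $\pi_l$ be the answer at $l\in B(\pi)$. The word $\Fix_\pi(w')$ equals $\pi_l$ at each $l\in B(\pi)$, and equals $w'$ elsewhere.

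For a distribution $X$ on pairs $(m,w)$, let $X^s$ be the distribution of $(m,\pi)$ obtained by sampling $(m,w)\from X$ once and then performing $s$ rounds.
\end{definition}

Given $(m,w)$, a transcript $\pi$ has probability $c_\pi$ if $w$ agrees with $\pi$ on $B(\pi)$, and probability $0$ otherwise. Here $c_\pi$ is the probability of the indices and coins listed in $\pi$. For a memoryless experiment $X$, this has two consequences:
\begin{gather}
X^s(m,\pi)=|\Sigma|^{-k}\,c_\pi\prod_{l\in B(\pi)}\Pr_X[w_l=\pi_l\mid m],\label{eq:factor}\\
\text{given $(m,\pi)$, the word $w$ is distributed as $\Fix_\pi(w')$ for $w'\from X(\cdot\mid m)$.}\label{eq:fresh}
\end{gather}

The main step is the following lemma. Note that the number of queries does not appear in it.

\begin{lemma}[Resampling]\label{lem:resample}
Let $D$ be $(a,\delta)$-good for a memoryless experiment $X$, and let $b\ge1$ be an integer. There are an integer $0\le s<b$ and a distribution $Y$ on pairs $(m,\pi)$, where $\pi$ is a transcript of $s$ rounds, such that:
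\begin{enumerate}
\item $\KL(Y\|X^s)\le a$.
\item If we sample $(m,\pi)\from Y$, then a fresh $w'\from X(\cdot\mid m)$, and then uniform $i$ and $r$, we have
\[ \Pr\big[D^{\Fix_\pi(w')}(i,r)\ne m_i\big]\le\big(\sqrt\delta+\sqrt{a/b}\big)^2 . \]
\end{enumerate}
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second inequality holds because $(1+u)e^{-3u}\le1$. Let $\tau=\sqrt{(1+u)e^u\lambda}$. The first inequality then reads
\begin{equation}\label{eq:goal}
\delta\ge\Maj_\eps(q)-3e^{-u}\sqrt\tau .
\end{equation}
If $\tau>1$, the right side is negative by Lemma \ref{lem:maj}. So we assume $\tau\le1$, which gives $\lambda\le\tau^2\le\tau$.

Let $X=\RNSY_{1/2-\eps}$, $N=\RNSY_{1/2}$ and $a=\ln(18L)=\lambda k$. Take $D$ from Proposition \ref{prop:fix}. Apply Lemma \ref{lem:resample} with $b=\lfloor\tau k/(1+u)\rfloor+1$ to obtain $s$ and $Y$. By the choice of $b$,
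\begin{equation}\label{eq:choice}
\frac{su}k\le\tau\qquad\text{and}\qquad\frac ab\le\frac{(1+u)\lambda}{\tau}=e^{-u}\tau .
\end{equation}
For $(m,\pi)\from Y$, and independent $z\from\BSC^n_p$ and uniform $i,r$, define
\[ \mathrm{err}(p)=\Pr\big[D^{\Fix_\pi(\Enc(m)\oplus z)}(i,r)\ne m_i\big]. \]
Lemma \ref{lem:resample} bounds $\mathrm{err}(\half-\eps)$ from above. The next two claims bound it from below.

\begin{claim}\label{clm:null}
$\mathrm{err}(\half)\ge\half-\sqrt{2\tau}$.
\end{claim}

\begin{proof}
Let $\Phi(m,\pi)=X^s(m,\pi)/N^s(m,\pi)$. By \eqref{eq:factor}, $\Phi$ has one factor for each $l\in B(\pi)$. The factor is $1+2\eps$ if $\pi_l=\Enc(m)_l$, and $1-2\eps$ otherwise. Under $X^s$, reveal the factors in the order in which the positions are first read. Given $m$ and the past, each has mean
\[ (\tfrac12+\eps)(1+2\eps)+(\tfrac12-\eps)(1-2\eps)=1+4\eps^2 . \]
There are at most $sq$ factors, so $\Exp_{X^s}[\Phi]\le(1+4\eps^2)^{sq}\le e^{2su}$. Using \eqref{eq:DV} with $f=\ln\Phi$,
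\[ \KL(Y\|N^s)=\KL(Y\|X^s)+\Exp_Y[\ln\Phi]\le2\KL(Y\|X^s)+\ln\Exp_{X^s}[\Phi]\le2a+2su . \]
By \eqref{eq:choice}, this is at most $2(\lambda+\tau)k\le4\tau k$.

For $p=\half$, the word $\Enc(m)\oplus z$ is uniform and independent of $(m,\pi)$. So $\mathrm{err}(\half)$ is the error of the procedure $G(\pi,i)$ that picks uniform $w'$ and $r$ and outputs $D^{\Fix_\pi(w')}(i,r)$. Under $N^s$, the message is uniform and independent of $\pi$. Lemma \ref{lem:guess} and \eqref{eq:pinsker} now give $2(\half-\mathrm{err}(\half))^2\le4\tau$.
\end{proof}

\begin{claim}\label{clm:NP}
$\mathrm{err}(\half-\eps)\ge\Maj_\eps(q)+e^{-u}\big(\mathrm{err}(\half)-\half\big)$.
\end{claim}

\begin{proof}
Fix $m,\pi,i,r$. Whether $D$ errs can now be decided with $q$ queries to $z$. Let $\phi:\B^q\to[0,1]$ be the corresponding function from \eqref{eq:phi}. Write $\mu=\BSC^q_{1/2-\eps}$ and $\mu_0=\BSC^q_{1/2}$. Let $\phi^*(y)$ be $1$, $\half$ or $0$ according to whether $|y|$ is above, equal to, or below $q/2$. Then $\Exp_\mu[\phi^*]=\Maj_\eps(q)$ and $\Exp_{\mu_0}[\phi^*]=\half$. For every $y$,
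\[ \big(\phi(y)-\phi^*(y)\big)\big(\mu(y)-e^{-u}\mu_0(y)\big)\ge0 . \]
Indeed, by \eqref{eq:ratio} both factors are nonpositive when $|y|>q/2$, both are nonnegative when $|y|<q/2$, and the second is zero when $|y|=q/2$. Summing over $y$ gives $\Exp_\mu[\phi]\ge\Maj_\eps(q)+e^{-u}(\Exp_{\mu_0}[\phi]-\half)$. The claim follows by averaging over $m,\pi,i,r$.
\end{proof}

Let $x=\Maj_\eps(q)-e^{-u}\sqrt{2\tau}$. If $x\le0$, then \eqref{eq:goal} is trivial. Otherwise, the two claims and Lemma \ref{lem:resample} give $\sqrt x\le\sqrt\delta+\sqrt{a/b}$. It follows that $\delta\ge x-2\sqrt{xa/b}$: for $x\ge a/b$ we square, and for $x<a/b$ the right side is negative. Finally, $x\le e^{-u}/2$ by Lemma \ref{lem:maj}, and $a/b\le e^{-u}\tau$ by \eqref{eq:choice}. Hence
\[ \delta\ge x-e^{-u}\sqrt{2\tau}=\Maj_\eps(q)-2\sqrt2\,e^{-u}\sqrt\tau, \]
which implies \eqref{eq:goal}.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:resample}}

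Let $P$ be $X$ conditioned on $A$, so that $\KL(P\|X)=\ln(1/X(A))\le a$. Define $K_s=\KL(P^s\|X^s)$. The distributions $P^s$ and $X^s$ are obtained from $P$ and $X$ by the same randomized map. By data processing, $0\le K_s\le a$ for all $s$. So there is an $s\in\{0,\dots,b-1\}$ with
\[ K_{s+1}-K_s\le a/b . \]
We take $Y=P^s$, which satisfies the first item.

Define a hybrid distribution $H$ on messages and transcripts of $s+1$ rounds. First sample $(m,\pi)\from P^s$. Then sample the last round from its conditional distribution given $(m,\pi)$ under $X^{s+1}$. By the chain rule,
\[ \KL(P^{s+1}\|H)=K_{s+1}-K_s\le a/b, \]
as both sides of the equality are the expectation, over $(m,\pi)\from P^s$, of the relative entropy between the conditional distributions of the last round under $P^{s+1}$ and under $X^{s+1}$.

Let $E$ be the event that $D$ errs in the last round. It is determined by the message and the transcript. Under $P^{s+1}$, the last round uses uniform $i,r$ that are independent of the pair $(m,w)$, and this pair lies in $A$. Thus $P^{s+1}(E)\le\delta$. By data processing and \eqref{eq:pinsker},
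\[ \sqrt{H(E)}\le\sqrt{P^{s+1}(E)}+\sqrt{\KL(P^{s+1}\|H)}\le\sqrt\delta+\sqrt{a/b}. \]
By \eqref{eq:fresh}, $H(E)$ is exactly the probability in the second item. \qed

\subsection{Proofs of Theorems \ref{thm:queries} and \ref{thm:huge}}

Theorem \ref{thm:queries} follows from Theorem \ref{thm:main} when $\theta$ is small, and from Theorem \ref{thm:huge} otherwise.

\begin{proof}[Proof of Theorem \ref{thm:queries}]
By Theorem \ref{thm:main}, at least one of $\delta$ and $3((1+u)e^{-3u}\lambda)^{1/4}$ is at least $\Maj_\eps(q)/2$. By Lemma \ref{lem:maj}, this means that
\[ \delta\ge\frac{e^{-u}}{400\sqrt{1+u}}\qquad\text{or}\qquad\lambda\ge\frac{e^{-u}}{1200^4(1+u)^3}. \]
Since $\delta\le\theta$ and $\lambda\le3\theta$, in both cases $u\ge\ln(1/\theta)-3\ln(1+u)-O(1)$. If $u\ge\ln(1/\theta)$, the second bound of the theorem is immediate. Otherwise $\ln(1+u)=O(\log\log(4/\theta))$, and it follows as well.

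The second bound implies the first when $\theta$ is below a suitable universal constant $\theta_0$, because $\Delta_\eps\le3\eps^2$. For $\theta\ge\theta_0$ it suffices to show $q=\Omega(1/\eps^2)$. This is Theorem \ref{thm:huge} with $\gamma=0.01$, which applies because $18\cdot2^{0.9k}\le2^{0.99k}$ for $k\ge50$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:huge}]
Take $D$ from Proposition \ref{prop:fix}, and let $K=\lceil18\ln(6/\gamma)\rceil$. Consider the following test with oracle $z$. It picks a uniform $m$ and simulates access to $w=\Enc(m)\oplus z$. For each $i\in[k]$, it computes the majority of $K$ independent runs of $D^w(i,\cdot)$. It accepts if the resulting string is $m$. The test makes at most $kKq$ queries.

If $z$ is uniform, then $w$ is independent of $m$, and the test accepts with probability $2^{-k}$. Now let $z\from\BSC^n_{1/2-\eps}$. When $D^w$ locally computes $m$ with error $\frac13$, Hoeffding's inequality shows that each majority is wrong with probability at most $e^{-K/18}\le\gamma/6$, independently of the others. So the test accepts with probability at least
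\[ \frac{(1-\gamma/6)^k}{18L}\ge e^{-\gamma k/3}\cdot2^{-(1-\gamma)k}\ge2^{-(1-\gamma/2)k}. \]
Lemma \ref{lem:holder} gives $2\eps\sqrt{kKq}\ge(1-\sqrt{1-\gamma/2})\sqrt{k\ln2}\ge\frac\gamma4\sqrt{k\ln2}$. Thus $q\ge\frac{\gamma^2\ln2}{64K\eps^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

The Hadamard code is $\Enc(m)_y=\langle m,y\rangle$ for $y\in\F_2^k$. We use Rackoff's pairwise independent version of the Goldreich--Levin decoder (see \cite{Gol01}), and subsample its votes.

\paragraph{The first item.}
Let $d$ be the least integer with $2^d\ge2.5k/\xi^2$. The shared coins are uniform vectors $y_0,\dots,y_d\in\F_2^k$. For $c\in\F_2^d$, let $y(c)=y_0+\sum_{l=1}^d c_ly_l$. These $2^d$ points are uniform and pairwise independent. The list index is a guess for the bits $\langle m,y_0\rangle,\dots,\langle m,y_d\rangle$, so $L=2^{d+1}\le10k/\xi^2$. The correct guess determines $\langle m,y(c)\rangle$ for all $c$.

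Let $e_i$ be the $i$-th unit vector. On input $i$, the decoder uses its private coins to pick $q$ independent uniform values of $c$. It outputs the majority of the votes $w_{y(c)+e_i}\oplus\langle m,y(c)\rangle$, breaking ties at random.

With the correct guess, the vote of $c$ is wrong exactly when position $y(c)+e_i$ is corrupted. By Chebyshev's inequality, the fraction of such $c$ exceeds $\half-\eps+\xi$ with probability at most $\frac1{4\xi^22^d}\le\frac1{10k}$. So with probability at least $0.9$ over the shared coins, this happens for no $i$. In that case the error on every $i$ is at most $\Maj_{\eps-\xi}(q)$.

\paragraph{The second item.}
Use the decoder above with $\xi=\eps/k$. Its list size is at most $10k^3/\eps^2\le\sqrt L$. The derivative of $x\mapsto\Delta_x$ is at most $6\eps$ on $[0,\eps]$, so $\Delta_{\eps-\xi}\ge(1-3/k)\Delta_\eps$.

Let $\eta=c_0\theta/\log(4/\theta)$, where the universal constant $c_0>0$ is small enough that $4\eta\le\half$ and $4\eta\log\frac e{4\eta}\le\theta/4$. Take $q=\lceil\ln(1/\eta)/\Delta_{\eps-\xi}\rceil$. By Lemma \ref{lem:maj}, the error is at most $\eta$. Since $\theta\ge1/k$, we have $\ln(1/\eta)=O(\log k)$, and so
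\[ q\Delta_\eps\le\ln(1/\eta)+O(1)=\ln(1/\theta)+O(\log\log(4/\theta)). \]
If $\theta=\delta$, we are done.

Otherwise $\theta=\log(2L)/k$, and we remove the error altogether. Make the private coins part of the shared coins. By Markov's inequality, with probability at least $0.9\cdot\frac34>\frac23$ the correct guess leads to a wrong output on at most $4\eta k$ indices. We let the list index also name this set of indices, and the decoder flips its output on them. The number of such sets is at most $2^{4\eta k\log(e/(4\eta))}\le2^{\theta k/4}\le\sqrt L$. So the list size is at most $L$, and the error is $0$. \qed

\subsection{Proof of Theorem \ref{thm:erasures}}

We may assume that $\lambda\le\frac1{32}$, as otherwise the claimed bound on $\delta$ is negative. Write $\sigma=|\Sigma|$. Let $X$ be the memoryless experiment in which $w_l=\Enc(m)_l$ with probability $\eps$, and $w_l=\bot$ otherwise. Let $N$ be the one in which $w_l$ is a uniform symbol of $\Sigma$ with probability $\eps$, and $w_l=\bot$ otherwise.

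The proof of Proposition \ref{prop:fix}, with the second item of Lemma \ref{lem:mean}, gives a $q$-query procedure $D$ that is $(a,\delta)$-good for $X$, where $a=\ln(30L)=\lambda k$. Apply Lemma \ref{lem:resample} with $b=\lfloor\frac k{16(1+v)}\rfloor+1$ to obtain $s$ and $Y$.

\begin{claim}\label{clm:erase}
For $(m,\pi)\from Y$ and uniform $i,r$, we have $\Pr[D^{\Fix_\pi(\bot^n)}(i,r)\ne m_i]\ge\frac14$.
\end{claim}

\begin{proof}
Let $F$ be the number of positions $l\in B(\pi)$ with $\pi_l\ne\bot$. By \eqref{eq:factor}, $X^s/N^s=\sigma^F$ on the support of $X^s$. Under $X^s$, each newly read position is unerased with probability $\eps$, given the past. So $\Exp_{X^s}[2^F]\le(1+\eps)^{sq}\le e^{sv}$, and \eqref{eq:DV} gives $\Exp_Y[F]\ln2\le a+sv$. Therefore
\[ \KL(Y\|N^s)=\KL(Y\|X^s)+\Exp_Y[F]\ln\sigma\le(2a+sv)\log\sigma\le\tfrac k8\log\sigma . \]
By Lemma \ref{lem:guess}, the success probability $p$ satisfies $\kl(p\|1/\sigma)\le\frac18\log\sigma$. However, $\kl(\frac34\|\half)>0.13$, and for $\sigma\ge3$ we have $\kl(\frac34\|1/\sigma)\ge\frac34\ln\sigma-0.57>\frac18\log\sigma$. As $\kl(p\|1/\sigma)$ is increasing for $p\ge1/\sigma$, we conclude that $p<\frac34$.
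\end{proof}

Fix $m,\pi,i,r$. The run in Claim \ref{clm:erase} reads at most $q$ positions outside $B(\pi)$. With probability at least $(1-\eps)^q$, all of them are erased in $w'\from X(\cdot\mid m)$, and then the run on $\Fix_\pi(w')$ is identical to it. By Lemma \ref{lem:resample},
\[ \tfrac14(1-\eps)^q\le\big(\sqrt\delta+\sqrt{a/b}\big)^2\le2\delta+2a/b\le2\delta+32(1+v)\lambda . \]
This is the first assertion.

Since $\delta\le\theta$ and $\lambda\le4\theta$, the first assertion implies $\theta\ge\frac{e^{-v}}{520(1+v)}\ge\frac{e^{-2v}}{520}$. Let $\beta=520^{-2}$. If $\theta\le\beta$, we get $2q\eps\ge v\ge\frac14\ln(1/\theta)$. Otherwise $\beta<\theta=\delta\le\frac13$. Taking the plurality of a constant number of runs with independent private coins reduces the error to $\beta$, and the previous case gives $q=\Omega(1/\eps)$. \qed

\section{Limitations on black-box proofs for hard-core predicates}\label{sec:hc}

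We now state and prove the two parts of Theorem \ref{ithm}. Throughout, $0<\eps\le\frac14$ and $0<\rho\le1$, inputs $x$ are uniform, and functions are identified with their truth tables.

\subsection{The case of functions that are hard to compute}

\subsubsection{The model and the precise statement}

\begin{definition}[\cite{RSV}]
A \textsf{nonuniform black-box proof for hard-to-compute functions}, with parameters $\ell,\ell',\rho,\eps,q,t$, is a pair $(\Con,\Red)$. The map $\Con$ assigns to each $g:\B^\ell\to\B^\ell$ a predicate $g^{\pred}:\B^{\ell'}\to\B$. The procedure $\Red$ makes at most $q$ queries. For all $g$ and $h$ with $\Pr_x[h(x)=g^{\pred}(x)]\ge\half+\eps$, some $\alpha\in\B^t$ must satisfy $\Pr_x[\Red^h(x,\alpha)=g(x)]\ge\rho$.
\end{definition}

\begin{theorem}\label{thm:compute}
If $2(t+4)\le\rho2^\ell$, then every such proof has
\[ q\ge\frac{\big(\sqrt\ell-\sqrt{\log(4/\rho)}\big)^2}{6\eps^2}. \]
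\end{theorem}

The condition on $t$ is optimal up to a factor of $O(\ell)$, since $O(\ell\rho2^\ell)$ bits of advice can store enough values of $g$.

\subsubsection{Proof of Theorem \ref{thm:compute}}

Let $b=t+4$. Consider the following test with oracle $z:\B^{\ell'}\to\B$. It picks a uniform function $g$, a uniform $\alpha\in\B^t$, and uniform distinct $x_1,\dots,x_b\in\B^\ell$. It simulates access to $h=g^{\pred}\oplus z$, and accepts if $\Red^h(x_l,\alpha)=g(x_l)$ for all $l\in[b]$. The test makes at most $bq$ queries.

Let the bits of $z$ be independent with mean $\half-\eps$. By Lemma \ref{lem:mean}, $h$ has agreement at least $\half+\eps$ with $g^{\pred}$ with probability at least $\frac1{12}$. Given this, with probability at least $2^{-t}$ the advice $\alpha$ makes $\Red$ correct on at least $\rho2^\ell$ inputs. Given that as well, all the $x_l$ are among these inputs with probability at least $((\rho2^\ell-b)/2^\ell)^b\ge(\rho/2)^b$. So the test accepts with probability at least
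\begin{equation}\label{eq:accept}
\tfrac1{12}\cdot2^{-t}\cdot(\rho/2)^b\ge(\rho/4)^b .
\end{equation}
If $z$ is uniform, then $h$ is independent of $g$, and the test accepts with probability $2^{-\ell b}$. Lemma \ref{lem:holder} gives
\[ \sqrt{b\ell\ln2}\le\sqrt{b\ln(4/\rho)}+2\eps\sqrt{bq}. \]
The hypothesis implies $\ell\ge\log(4/\rho)$. We divide by $\sqrt b$, rearrange, square, and use $\frac{\ln2}4>\frac16$. \qed

\subsection{The case of functions that are hard to invert}

\subsubsection{The model and the precise statement}

The model is again that of \cite{RSV}, except that we count the queries to the two oracles separately.

\begin{definition}
A \textsf{nonuniform black-box proof for hard-to-invert functions}, with parameters $\ell,\ell',\rho,\eps,q,q_f,t$, is a pair $(\Con,\Red)$. The map $\Con$ assigns to each $f:\B^\ell\to\B^\ell$ two functions $f^{\newowf}:\B^{\ell'}\to\B^{\ell'}$ and $f^{\pred}:\B^{\ell'}\to\B$. The procedure $\Red^{h,f}$ makes at most $q$ queries to $h$ and at most $q_f$ queries to $f$. For all $f$ and $h$ with $\Pr_x[h(f^{\newowf}(x))=f^{\pred}(x)]\ge\half+\eps$, some $\alpha\in\B^t$ must satisfy
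\[ \Pr_x\big[\Red^{h,f}(f(x),\alpha)\in f^{-1}(f(x))\big]\ge\rho . \]
The proof is \textsf{nontrivial} if for every permutation $f$ there is a function $\phi_f:\B^{\ell'}\to\B$ with $f^{\pred}=\phi_f\circ f^{\newowf}$.
\end{definition}

Nontriviality excludes predicates that even an unbounded adversary cannot compute. In \cite{RSV} it is also required that the output of $f^{\newowf}$ has min-entropy at least $\log(1/\rho)$, and that $\rho\le\beta\eps^2$. We need neither condition.

\begin{theorem}\label{thm:invert}
Let $\ell^*=\ell-\log(6(t+4)(q_f+1))$. If $24(t+4)(q_f+1)\le\rho2^\ell$, then every nontrivial proof of this kind has
\[ q\ge\frac{\big(\sqrt{\ell^*}-\sqrt{\log(4/\rho)}\big)^2}{6\eps^2}. \]
\end{theorem}

\subsubsection{Proof of Theorem \ref{thm:invert}}

Let $b=t+4$. The test picks a uniform permutation $f$, a uniform $\alpha$, and uniform distinct targets $y_1,\dots,y_b\in\B^\ell$. It simulates access to $h=\phi_f\oplus z$, and accepts if $f(\Red^{h,f}(y_l,\alpha))=y_l$ for all $l\in[b]$. It makes at most $bq$ queries to $z$.

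The error of $h$ as a predictor is $\sum_y p_yz_y$, where $p_y=\Pr_x[f^{\newowf}(x)=y]$. If the bits of $z$ are independent with mean $\half-\eps$, then by Lemma \ref{lem:mean} this error is at most $\half-\eps$ with probability at least $\frac1{12}$. As in \eqref{eq:accept}, the test accepts with probability at least $(\rho/4)^b$.

If $z$ is uniform, then $h$ is independent of $f$. Fix $h$, $\alpha$ and the targets. The $b$ runs of $\Red$ and the final checks evaluate $f$ on at most $S=b(q_f+1)\le2^{\ell-1}$ points. Given the past, the value at a new point is uniform over at least $2^{\ell-1}$ strings, so it is a target with probability at most $2b/2^\ell$. For the test to accept, $b$ of the new points must be mapped to targets. This has probability at most
\[ \binom Sb\Big(\frac{2b}{2^\ell}\Big)^b\le\Big(\frac{6S}{2^\ell}\Big)^b=2^{-\ell^*b}. \]
The hypothesis says that $\ell^*\ge\log(4/\rho)$. We conclude using Lemma \ref{lem:holder} as in the previous proof, with $\ell^*$ in place of $\ell$. \qed

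\begin{remark}[Tightness]\label{rem:tight}
For $\eps\ge2^{-\ell/10}$ and $\rho=\eps^3/10$, the Goldreich--Levin predicate $\langle g(x),r\rangle$ matches Theorem \ref{thm:compute} up to a constant factor, by the following standard reduction.

For at least an $\eps$ fraction of the $x$, the function $h(x,\cdot)$ has correlation at least $\eps$ with $\langle g(x),\cdot\rangle$. With probability at least $\half$, a sample of $q=O(\ell/\eps^2)$ random points estimates its correlation with all $2^\ell$ linear functions to within $\eps/4$. The functions with estimate at least $3\eps/4$ then include the right one, and by Parseval's identity there are at most $4/\eps^2$ of them. Outputting the one whose rank is a uniform element of $[\lceil4/\eps^2\rceil]$ succeeds with overall probability at least $\eps^3/10$. The best choice of coins takes $t=O(\ell^2/\eps^2)$ bits of advice. The same reduction, applied to $h(f(x),\cdot)$ and the predicate $\langle x,r\rangle$, matches Theorem \ref{thm:invert} with $q_f=0$.
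\end{remark}

\appendix

\section{Proofs of the lemmas in Section \ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:guess}]
Let $H(\cdot\mid\cdot)$ denote conditional entropy under $Y$, in natural units. By the chain rule and subadditivity,
\[ \KL(Y\|N)\ge k\ln|\Sigma|-H(m\mid\pi)\ge\sum_{i=1}^k\big(\ln|\Sigma|-H(m_i\mid\pi)\big). \]
The right side is $k$ times the relative entropy between $(\pi,i,m_i)$ and $(\pi,i,U)$, where $(m,\pi)\from Y$, and $i\in[k]$ and $U\in\Sigma$ are uniform and independent of everything else. The event that $G(\pi,i)$ equals the third coordinate has probability $p$ in the first distribution, and $1/|\Sigma|$ in the second. The lemma follows by data processing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:maj}]
Let $S_q=|y|-q/2$ for a uniform $y\in\B^q$. By \eqref{eq:ratio} and the symmetry of $S_q$,
\[ \Maj_\eps(q)=\tfrac12e^{-u}\,\Exp\big[e^{-R|S_q|}\big]. \]
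This gives the upper bound.

For even $q$, $S_q$ is distributed as $Z-Z'$, where $Z,Z'$ are independent $\mathrm{Binomial}(q/2,\half)$ variables. By Chebyshev's inequality, $Z$ lies in a fixed interval of length $\sqrt{2q}$ with probability at least $\frac34$. Cover this interval by at most $R\sqrt{2q}+1\le5\sqrt u+1\le6\sqrt{1+u}$ disjoint intervals of length $1/R$. By Cauchy--Schwarz, $Z$ and $Z'$ fall in the same one with probability at least $\frac{9/16}{6\sqrt{1+u}}$. Hence $\Exp[e^{-R|S_q|}]\ge\frac3{32e\sqrt{1+u}}$.

For odd $q$, we use $|S_q|\le|S_{q-1}|+\half$ and lose a further factor of $e^{R/2}\le\sqrt3$. Finally, $\frac3{64e\sqrt3}>\frac1{200}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:holder}]
Take $\phi:\B^Q\to[0,1]$ from \eqref{eq:phi}. Let $\mu=\BSC^Q_{1/2-\eps}$, $\mu_0=\BSC^Q_{1/2}$ and $\Phi=\mu/\mu_0$. Under $\mu$, $\ln\Phi$ is a sum of $Q$ independent terms. Each lies in an interval of length $R\le5\eps$, and by Jensen's inequality has mean at most $\ln(1+4\eps^2)\le4\eps^2$. For $\alpha>0$, Hoeffding's lemma gives
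\[ \Exp_{\mu_0}[\Phi^{1+\alpha}]=\Exp_\mu[\Phi^\alpha]\le e^{Q(4\eps^2\alpha+R^2\alpha^2/8)}\le e^{4\eps^2Q\alpha(1+\alpha)}. \]
By H\"older's inequality and $0\le\phi\le1$,
\[ e^{-x}\le\Exp_{\mu_0}[\phi\Phi]\le\Exp_{\mu_0}[\phi]^{\frac\alpha{1+\alpha}}\,\Exp_{\mu_0}[\Phi^{1+\alpha}]^{\frac1{1+\alpha}}\le e^{-\frac{\alpha y}{1+\alpha}+4\eps^2Q\alpha}. \]
Thus $y\le(1+1/\alpha)x+(1+\alpha)4\eps^2Q$. The infimum of the right side over $\alpha>0$ is $(\sqrt x+2\eps\sqrt Q)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
We use the fourth moment method \cite{Ber97}. Suppose that $\Exp[Z]=0$, $\Exp[Z^2]=V>0$ and $\Exp[Z^4]\le KV^2$. H\"older's inequality gives $V\le\Exp[|Z|]^{2/3}\Exp[Z^4]^{1/3}$, so $\Exp[|Z|]\ge\sqrt{V/K}$. On the other hand, $\Exp[|Z|]=2\Exp[|Z|\cdot1_{Z\le0}]\le2\sqrt{V\Pr[Z\le0]}$. Hence $\Pr[Z\le0]\ge\frac1{4K}$.

A bit with variance $\kappa$ has fourth central moment $\kappa(1-3\kappa)$. In the first item $\kappa\ge\frac3{16}$, so this is at most $3\kappa^2$. Expanding the fourth power of $Z=\sum_l p_lz_l-(\half-\eps)$ shows that we may take $K=3$. In the second item, let $Z=\eps n-|z|$. Then $V=n\eps(1-\eps)\ge\half$ and $\Exp[Z^4]\le V+3V^2\le5V^2$, so we may take $K=5$.
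\end{proof}

\end{document}
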